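\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem,titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\rg}{\mathsf{r}}
\numberwithin{equation}{section}
\title{Short proofs of the index theorems\\ for AF-by-discrete groupoids}
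\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of the four main theorems of Kuang on AF-by-discrete groupoids. One long exact sequence yields both the index formula and the higher homology. The kernel of the index map is found by an induction that removes one exceptional germ at a time. The formula for the parity differential is forced by exactness in a universal example. Almost finiteness follows by enlarging the AF core. This last argument does not need compact generation: an AF-by-discrete groupoid is almost finite exactly when its finite orbits have trivial isotropy.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 22A22; Secondary 20F65, 37B05.

\noindent\textbf{Keywords.} Index map, AF core, topological full group, groupoid homology, almost finiteness.

\tableofcontents

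\section{Introduction}

Let $\G$ be an \'etale groupoid, not necessarily Hausdorff, whose unit space $X$ is a Cantor set. We assume that $\G$ is \emph{AF-by-discrete}: it contains an open AF subgroupoid $\T\supseteq X$, the \emph{AF core}, such that $\G\setminus\T$ is discrete. The arrows outside $\T$ are called \emph{exceptional}, and so are the $\G$-orbits containing their endpoints. We study the index map
\[
I:\F(\G)\longrightarrow H_1(\G)
\]
on the topological full group, together with the subgroup $\Sym(\G)\leq\F(\G)$ generated by dynamical transpositions.

The index is due to Giordano, Putnam and Skau \cite{GPS99} for minimal homeomorphisms and to Matui \cite{Matui12} for groupoids. Matui's AH conjecture \cite{Matui16} relates it to the abelianization of $\F(\G)$. Li \cite{Li} proved a stable form of the conjecture in general, and the conjecture itself under minimality and comparison. Nekrashevych introduced $\Sym(\G)$ in \cite{Nek19}. In \cite[Chapter~5]{Nek22} he defined AF-by-discrete groupoids and computed their homology relative to the core. Sums of abelianized germs also appear in the work of Belk, Hyde and Matucci \cite{BHM}, and general reductions to discrete groupoids are developed in \cite{LM,CL}.

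The main results of Kuang's paper \cite{Kuang} are its Theorems A--D, and we know of no proofs other than the ones given there. We reprove all four under the same letters, without using any result of \cite{Kuang}. After each statement we say what has been simplified and what has been kept.

Write $H_x=\G_x^x$ for the isotropy group at $x$. In each $\G$-orbit $\Orb$ fix a point $x_\Orb$, and put $H_\Orb=H_{x_\Orb}$. Take the free abelian group with one generator $e_{\T x}$ for each $\T$-orbit $\T x\subseteq\Orb$, and let $L_\Orb$ be the subgroup of vectors with coefficient sum zero. \emph{Connectors} are arrows $p_x:x_\Orb\to x$, for $x\in\Orb$, such that $p_{x_\Orb}$ is a unit and $p_y=\alpha p_x$ for all $\alpha:x\to y$ in $\T$. Since $\T$ is principal, choosing them amounts to choosing one arrow into each $\T$-orbit.

\begin{mainthm}[Geometric index theorem]\label{thm:A}
A choice of connectors gives an isomorphism
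\[
H_1(\G,\T)\cong\bigoplus_{\Orb\text{ exceptional}}\bigl(H_\Orb^{\ab}\oplus L_\Orb\bigr),
\qquad
[\gamma:x\to y]\longmapsto\bigl([p_y^{-1}\gamma p_x],\ e_{\T y}-e_{\T x}\bigr).
\]
The natural map $\iota:H_1(\G)\to H_1(\G,\T)$ is injective, and $\iota I(g)$ is the sum of the classes of the finitely many exceptional germs of $g$. The connecting map to $H_0(\T)$ is the source--range defect~\eqref{eq:defect}. For connectors adapted to a spanning tree of the boundary quotient, the $L_\Orb$-coordinate of $\iota I(g)$ is the net migration~\eqref{eq:cut} across the cuts of the tree.
\end{mainthm}

We call $p_y^{-1}\gamma p_x$ the \emph{return} of $\gamma$ and $e_{\T y}-e_{\T x}$ its \emph{transport}. Kuang derives the decomposition from Nekrashevych's presentation of $H_1(\G,\T)$. For higher homology he later passes to discrete groupoids, and he notes there how the transport term arises. We make this passage at the outset, so that one exact sequence covers all degrees.

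\begin{mainthm}[Kernel theorem]\label{thm:B}
Let $\Lambda(g)$ be the family of germs of $g$ at the points $x$ with $\G x=\{x\}$. Then
\[
1\longrightarrow\Sym(\G)\longrightarrow\ker I\xrightarrow{\ \Lambda\ }\bigoplus_{\G x=\{x\}}[H_x,H_x]\longrightarrow1
\]
is exact. Thus $\ker I=\Sym(\G)$ precisely when all these groups $H_x$ are abelian. This is so if there are no singleton orbits, for instance if $\G$ is minimal.
\end{mainthm}

The proof in \cite[Section~7]{Kuang} interpolates twice in $\F(\T)$ to create an invariant marked set, encodes the germs on it in wreath products, factors the resulting tables, and lifts the factors. We replace these steps by an induction on the number of exceptional germs. We keep the transpositions with a prescribed germ and the proof that $\Lambda$ is onto.

Let $\theta_\G:H_2(\G)\to H_0(\G;\Z/2)$ be the differential in Li's AH sequence~\eqref{eq:AH}. Let $\varepsilon:\F(\T)\to H_0(\T;\Z/2)$ be the AF parity, and let $q_2:H_0(\T;\Z/2)\to H_0(\G;\Z/2)$ be the natural map. The remaining terms in the next statement are defined in Section~\ref{sec:parity}.

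\begin{mainthm}[Parity of balanced returns]\label{thm:C}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $n\geq2$ and any abelian group $A$ of constant coefficients, $H_n(\G;A)$ is the direct sum of the groups $H_n(H_\Orb;A)$ over the exceptional orbits.
\item Suppose that $|\Orb|\geq3$. Any surface relation representing $c\in H_2(H_\Orb)$ can be balanced and lifted to elements $u_i,v_i\in\ker I$. For all choices, $\prod_i[u_i,v_i]$ lies in $\F(\T)$ and
\[
\theta_\G(c)=q_2\,\varepsilon\Bigl(\prod_i[u_i,v_i]\Bigr).
\]
If $\G$ is minimal, these formulas determine $\theta_\G$.
\item If every exceptional orbit has the lifting property for finite relations, then $\theta_\G$ vanishes and the stable AH sequence is split. If $\G$ is also minimal and has comparison, the AH sequence for $\F(\G)_{\ab}$ is split too.
\end{enumerate}
\end{mainthm}

Part (ii) is proved in \cite[Section~11]{Kuang} through a transgression lemma for cofiber sequences, and the balancing there uses the surjection of the mapping class group onto the symplectic group. We need neither. We pass to a spectrum with $H_2=\Z$, where the differential is determined by its image, and we realize Kuang's balancing matrices by four explicit words. Since $\theta_\G$ is defined through Li's spectrum, we quote Li's construction. The comparison in Lemma~\ref{lem:ev} and the argument for (iii) are condensed from \cite[Sections~9 and~10]{Kuang}.

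\begin{mainthm}[Almost finiteness]\label{thm:D}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item An increasing elementary exhaustion of $\T$ approximates $\G$ if and only if $\T\sg(\gamma)$ is infinite for every exceptional arrow $\gamma$.
\item The groupoid $\G$ is almost finite if and only if all finite $\G$-orbits have trivial isotropy. In particular, $\G$ is almost finite if it is minimal.
\end{enumerate}
\end{mainthm}

Kuang obtains almost finiteness for minimal compactly generated $\G$, extending Nekrashevych's result for bounded type \cite[Proposition~5.5.2]{Nek22}. His proof uses invariant measures, the structure of $\T$-orbit closures, and a reduction to a clopen set. We prove (i) by counting in a tower, in the spirit of Phillips's thin sets \cite{Phillips}, and we prove (ii) by applying the same count to a larger core. The enlargement is a variant of the core replacement in \cite[Section~6]{Kuang}. The new point is that it contains the old core, so it can be iterated.

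Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:index} proves Theorems~\ref{thm:A} and~\ref{thm:C}(i). Sections~\ref{sec:af} and~\ref{sec:kernel} prove Theorems~\ref{thm:D} and~\ref{thm:B}, and Section~\ref{sec:parity} completes Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Full groups and exceptional arrows}
We write $\sg,\rg$ for source and range, compose from right to left, and put $[a,b]=aba^{-1}b^{-1}$. The group $\F(\G)$ consists of the compact open bisections with source and range $X$. For effective $\G$, the setting of \cite{Kuang}, this is the usual group of homeomorphisms. The \emph{germ} $g_x:x\to g(x)$ of $g\in\F(\G)$ is its arrow with source $x$, so $(gh)_x=g_{h(x)}h_x$. A compact open bisection $V$ with disjoint source and range defines a \emph{dynamical transposition} $t_V$, which is $V\cup V^{-1}$ extended by units.

The set $\G\setminus\T$ is closed and discrete, so it meets every compact set in finitely many arrows. In particular,
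\[
\Sigma(g)=\{x\in X:g_x\notin\T\}
\]
is finite. For a fixed set $P$, the elements $g$ that fix $P$ pointwise and have $\Sigma(g)\subseteq P$ form a group. Every arrow $\gamma$ lies in arbitrarily small compact open bisections $V$ with $V\setminus\{\gamma\}\subseteq\T$. We say that these \emph{isolate} $\gamma$.

\subsection{Groupoid homology}
The chain group $C_n(\G;A)$ is spanned by the functions $a1_W$, where $a\in A$ and $W$ is a compact open Hausdorff subset of the space $\G^{(n)}$ of composable $n$-tuples. The differential is the alternating sum of the push-forwards along the face maps \cite{Matui12,Li}. We omit $A$ when $A=\Z$. For a compact open bisection $V$ we have $\partial1_V=1_{\sg(V)}-1_{\rg(V)}$, and the index is $I(g)=[1_g]$. The homology of $C_*(\G;A)/C_*(\T;A)$ is denoted $H_*(\G,\T;A)$.

\subsection{AF groupoids}
An \emph{elementary} subgroupoid is a compact open principal subgroupoid containing $X$. It is Hausdorff, because $(\rg,\sg)$ is injective on it. It therefore partitions $X$ into finitely many \emph{towers}, each a finite disjoint union of clopen \emph{levels}, such that every orbit lies in one tower and meets each of its levels once \cite[Lemma~3.4]{GPS04}. The towers can be refined so that given clopen sets are unions of levels. The core is an increasing union of elementary subgroupoids $\K_n$, and each compact subset of $\T$ lies in some $\K_n$. We use three standard facts.
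\begin{enumerate}[label=(AF\arabic*),leftmargin=*]
\item $H_n(\T;A)=0$ for $n\geq1$ \cite[Theorem~4.11]{Matui12}.
\item Clopen sets $B,B'$ with the same class in $H_0(\T)$ are the source and range of a compact open bisection in $\T$. Indeed, $1_B-1_{B'}$ bounds a chain supported in some $\K_n$. So $B$ and $B'$ contain equally many levels of each refined tower, and we pair these levels.
\item Each $f\in\F(\T)$ permutes the levels of suitably refined towers, and hence is a product of transpositions in $\F(\T)$. The signs of these permutations define the \emph{AF parity} $\varepsilon$, a homomorphism with $\varepsilon(t_V)=[1_{\sg(V)}]\in H_0(\T;\Z/2)$.
\end{enumerate}

\section{Relative homology and the index map}\label{sec:index}

\subsection{Forgetting the topology}
Let $\G^\delta$ and $\T^\delta$ denote $\G$ and $\T$ with the discrete topology.

\begin{lemma}\label{lem:discrete}
Restriction of chains to $D_n=\G^{(n)}\setminus\T^{(n)}$ induces an isomorphism $H_*(\G,\T;A)\cong H_*(\G^\delta,\T^\delta;A)$.
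\end{lemma}
\begin{proof}
The coordinate maps $\G^{(n)}\to\G$ are local homeomorphisms, so $D_n$ is closed and discrete. Hence a compact open Hausdorff set $W$ splits into finitely many clopen pieces, each containing at most one point of $D_n$. Suppose that two such sets $W,W'$ both meet $D_n$ exactly in $\xi$. They contain a common compact open neighborhood of $\xi$, outside which they lie in $\T^{(n)}$. So $a1_W\equiv a1_{W'}$ modulo $C_n(\T;A)$. Thus $a\xi\mapsto a1_W$ is a well-defined surjection
\[
C_n(\G^\delta;A)/C_n(\T^\delta;A)=\bigoplus_{D_n}A\longrightarrow C_n(\G;A)/C_n(\T;A).
\]
Restriction is a left inverse of this map, and hence its inverse. Restriction commutes with the differentials, because a tuple with a face in $D_{n-1}$ lies in $D_n$.
\end{proof}

\subsection{Returns, transport, and cuts}
Let $\mathcal{S}$ be a symmetric family of compact open bisections generating $\G$. The \emph{boundary quotient} of $\Orb$ is the graph whose vertices are the $\T$-orbits in $\Orb$, with an edge from $\T x$ to $\T y$ for each exceptional arrow $x\to y$ over $\Orb$ in each member of $\mathcal{S}$. It is connected because $\mathcal{S}$ generates, and so it is finite if $\mathcal{S}$ is finite. Given a spanning tree rooted at $\T x_\Orb$, we define the \emph{adapted} connectors recursively by $p_y=\gamma p_x$ for the tree edges $\gamma:x\to y$. Tree edges then have trivial return, and the return of any other edge is the product along its fundamental cycle, based at $x_\Orb$.

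\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:C}\textup{(i)}]
The groupoid $\G^\delta$ is equivalent to the disjoint union of the groups $H_\Orb$, and $\T^\delta$ is equivalent to the set $X/\T$. A nonexceptional orbit has $H_\Orb=1$ and $L_\Orb=0$. By (AF1), Lemma~\ref{lem:discrete}, and the exact sequences of the two pairs, $\iota$ is injective and
\[
H_n(\G;A)\cong H_n(\G,\T;A)\cong H_n(\G^\delta;A)\cong\bigoplus_\Orb H_n(H_\Orb;A)\qquad(n\geq2).
\]
This is Theorem~\ref{thm:C}(i). In degree one, the sequence of $(\G^\delta,\T^\delta)$ reads
\[
0\longrightarrow\bigoplus_\Orb H_\Orb^{\ab}\longrightarrow H_1(\G,\T)\longrightarrow\Z[X/\T]\longrightarrow\Z[X/\G].
\]
The map to $\Z[X/\T]$ is minus the transport, and the last map has kernel $\bigoplus L_\Orb$. The class $[p_x]$ depends only on $\T x$, and $e_{\T x}\mapsto[p_x]$ is a section of the transport over each $L_\Orb$. The decomposition and its coordinates now follow from
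\[
[\gamma]=[p_y^{-1}\gamma p_x]+[p_y]-[p_x]\qquad(\gamma:x\to y).
\]
Restricting the cycle $1_g$ to $D_1$ gives
\begin{equation}\label{eq:index}
\iota I(g)=\sum_{x\in\Sigma(g)}[g_x].
\end{equation}
If $V$ isolates $\gamma$, then $1_V$ represents $[\gamma]$. So the connecting map $\delta:H_1(\G,\T)\to H_0(\T)$ is given by
\begin{equation}\label{eq:defect}
\delta[\gamma]=[1_{\sg(V)}]-[1_{\rg(V)}].
\end{equation}

Finally, orient a spanning tree away from its root. The transports of its edges form a basis of $L_\Orb$. For a tree edge $\eta$, let $B_\eta\subseteq\Orb$ be the union of the $\T$-orbits that $\eta$ separates from the root. Summing the coefficients of these orbits gives $1$ on the transport of $\eta$ and $0$ on that of any other tree edge. By~\eqref{eq:index}, the coefficient of $\eta$ in the transport of $\iota I(g)$ is therefore
\begin{equation}\label{eq:cut}
|\{x\notin B_\eta:g(x)\in B_\eta\}|-|\{x\in B_\eta:g(x)\notin B_\eta\}|,
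\end{equation}
since all the points counted here lie in $\Sigma(g)$.
\end{proof}

\subsection{Realizing germs}
The following consequence will be used twice.

\begin{lemma}\label{lem:realize}
Let $P\subseteq X$ be finite, and let $h_x\in H_x$ satisfy $\sum_{x\in P}[h_x]=0$ in $H_1(\G,\T)$. Then there is $u\in\ker I$ with $\Sigma(u)\subseteq P$ and $u_x=h_x$ for all $x\in P$.
\end{lemma}
\begin{proof}
Isolate the arrows $h_x$ by bisections lying over disjoint neighborhoods of the points $x$, and let $V$ be their union. By~\eqref{eq:defect}, the sets $\sg(V)$ and $\rg(V)$ have the same class in $H_0(\T)$, and so do their complements. By (AF2), $V$ extends to a full bisection $u$ by arrows of $\T$. Its index vanishes by~\eqref{eq:index}.
\end{proof}

\section{Almost finiteness and enlargement of the AF core}\label{sec:af}

For a compact set $C\subseteq\G$ and an elementary subgroupoid $\K$, put
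\[
\Delta(C,\K)=\sup_{x\in X}\frac{|C\K_x\setminus\K_x|}{|\K_x|},
\qquad\text{where }\K_x=\K\cap\sg^{-1}(x).
\]
The groupoid $\G$ is \emph{almost finite} if $\inf_\K\Delta(C,\K)=0$ for every $C$ \cite[Definition~6.2]{Matui12}. A sequence $(\K_n)$ \emph{approximates} $\G$ if $\Delta(C,\K_n)\to0$ for every $C$.

\begin{lemma}\label{lem:count}
For every increasing elementary exhaustion $(\K_n)$ of $\T$ and every compact $C$,
\[
\limsup_{n\to\infty}\Delta(C,\K_n)\leq\sum_{\gamma\in C\setminus\T}\frac1{|\T\sg(\gamma)|},
\qquad\text{where }1/\infty=0.
\]
\end{lemma}
\begin{proof}
Fix $m$ and towers for $\K_m$. For $\gamma\in C\setminus\T$, let $B_\gamma$ be the level containing $\sg(\gamma)$, and let $V_\gamma\ni\gamma$ be an open bisection with source inside $B_\gamma$. The compact set $C\setminus\bigcup V_\gamma$ lies in $\K_n$ for all large $n\geq m$. For such $n$, an arrow of $C(\K_n)_x\setminus(\K_n)_x$ has the form $c\kappa$ with $\kappa\in(\K_n)_x$ and $c\in V_\gamma$ for some $\gamma$. It is determined by $\gamma$ and the point $\rg(\kappa)\in B_\gamma\cap\K_nx$. The orbit $\K_nx$ is a disjoint union of $\K_m$-orbits, and $B_\gamma$ occupies the fraction $0$ or $1/|\K_m\sg(\gamma)|$ of each. Hence $\Delta(C,\K_n)\leq\sum_\gamma1/|\K_m\sg(\gamma)|$. Now let $m\to\infty$.
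\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $Y$ be a finite $\T$-orbit, and let $\gamma$ be an arrow with $\sg(\gamma)\in Y$ and $\rg(\gamma)\notin Y$. Then $\G$ has an AF core containing $\T$ and $\gamma$.
\end{lemma}
\begin{proof}
For $y\in Y$, let $\alpha_y:y\to\sg(\gamma)$ be the arrow of $\T$. Isolate the arrows $\gamma\alpha_y$ by bisections with disjoint sources, and add the units outside these sources. The result is a continuous section $v:X\to\G$ of $\sg$, with $v(y)=\gamma\alpha_y$ on $Y$ and $v(x)\in\T$ off $Y$. Define a continuous homomorphism
\[
\pi:\G\to\G,\qquad\pi(\eta)=v(\rg(\eta))\,\eta\,v(\sg(\eta))^{-1}.
\]
Each $\pi^{-1}(\K_n)$ is an open subgroupoid containing $X$. It is principal because $\pi$ is injective on isotropy groups, and it is compact because it equals $v(X)^{-1}\K_nv(X)$. So $\T'=\pi^{-1}(\T)$ is open and AF.

The map $\pi$ sends the arrows of $\T$ over $Y$ to a unit, and it sends the other arrows of $\T$ into $\T$. Hence $\T\subseteq\T'$, and $\G\setminus\T'$ is discrete. Lastly, $\pi(\gamma)=v(\rg(\gamma))\in\T$.
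\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If an elementary subgroupoid $\K$ does not contain $\gamma$, then taking $x=\sg(\gamma)$ gives $\Delta(\{\gamma\},\K)\geq1/|\K\sg(\gamma)|$. This proves necessity in (i). It also proves necessity in (ii), since no $\K$ contains a nontrivial isotropy arrow. Sufficiency in (i) is Lemma~\ref{lem:count}.

Now assume that finite $\G$-orbits have trivial isotropy. Fix a compact set $C$ and an integer $d\geq1$, and put $k=|C\setminus\T|$. Suppose that $|\T\sg(\gamma)|<d$ for some $\gamma\in C\setminus\T$. Then $\T\sg(\gamma)$ is not a whole $\G$-orbit, for otherwise $\gamma$ would equal the arrow of $\T$ with the same endpoints. So Lemma~\ref{lem:enlarge} gives a larger core in which the orbit of $\sg(\gamma)$ is strictly larger. After at most $kd$ such steps we reach a core $\T'$ with $|\T'\sg(\gamma)|\geq d$ for all $\gamma\in C\setminus\T'$. Lemma~\ref{lem:count}, applied to $\T'$, gives $\inf_\K\Delta(C,\K)\leq k/d$. As $d$ is arbitrary, $\G$ is almost finite. The last assertion holds because a minimal groupoid on a Cantor set has no finite orbit.
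\end{proof}

\section{Cancellation of germs and the kernel}\label{sec:kernel}

For an arrow $\gamma:x\to y$ with $x\neq y$, choose an isolating bisection $V$ with disjoint source and range, and write $t_\gamma=t_V$. This transposition has germ $\gamma$ at $x$ and germ $\gamma^{-1}$ at $y$, and $\Sigma(t_\gamma)\subseteq\{x,y\}$. The next lemma is a form of the identity behind Whitehead's lemma. A version with six transpositions is used in \cite[Section~7]{Kuang}.

\begin{lemma}\label{lem:commutator}
If $\G x\neq\{x\}$ and $\beta\in[H_x,H_x]$, then there is $u\in\Sym(\G)$ with $u_x=\beta$ and $\Sigma(u)\subseteq\{x\}$.
\end{lemma}
\begin{proof}
The elements of $H_x$ that are realized in this way form a group, so we may assume $\beta=a^{-1}bab^{-1}$. Choose $\gamma:x\to z$ with $z\neq x$, and put $u=t_{\gamma a}\,t_{\gamma ba}\,t_{\gamma b}\,t_\gamma$. Each factor exchanges $x$ and $z$, so $\Sigma(u)\subseteq\{x,z\}$. Moreover,
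\[
u_x=(\gamma a)^{-1}(\gamma ba)(\gamma b)^{-1}\gamma=\beta,
\qquad
u_z=(\gamma a)(\gamma ba)^{-1}(\gamma b)\gamma^{-1}=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
At a singleton orbit $\{x\}$, the map $g\mapsto g_x$ is a homomorphism, and $g_x=1$ unless $x\in\Sigma(g)$. The component of $\iota I(g)$ at this orbit is $[g_x]\in H_x^{\ab}$. So $\Lambda$ maps $\ker I$ to the stated restricted product, and it is onto by Lemma~\ref{lem:realize}. A transposition has trivial germs at singleton orbits, and its exceptional germs cancel in pairs in~\eqref{eq:index}. Hence $\Sym(\G)\subseteq\ker\Lambda\subseteq\ker I$.

We prove that every $g\in\ker\Lambda$ lies in $\Sym(\G)$ by induction on $|\Sigma(g)|$. If $\Sigma(g)$ is empty, this is (AF3). Otherwise pick $x\in\Sigma(g)$. The transport of $g$ vanishes, so as many exceptional germs of $g$ end in $\T x$ as start there. Hence there are $y\in\Sigma(g)$ and an arrow $\alpha:x\to g(y)$ in $\T$. Put
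\[
\beta=g_y^{-1}\alpha:x\to y.
\]
We choose $u\in\Sym(\G)$ with $u_x=\beta$, and a $u$-invariant set $P$ with $\{x\}\cup\Sigma(u)\subseteq P\subseteq\Sigma(g)$, as follows.
\begin{enumerate}
\item If $y\neq x$, take $u=t_\beta$ and $P=\{x,y\}$.
\item If $y=x$ and there is an arrow $\gamma:x\to z$ with $z\in\Sigma(g)\setminus\{x\}$, take $u=t_\gamma t_{\gamma\beta}$ and $P=\{x,z\}$.
\item Otherwise $\Sigma(g)\cap\G x=\{x\}$. The component of $\iota I(g)=0$ at this orbit is $[g_x]=-[\beta]$, so $\beta\in[H_x,H_x]$ by Theorem~\ref{thm:A}. Also $\G x\neq\{x\}$, because $g_x\neq1$ and $\Lambda(g)=1$. Take $u$ from Lemma~\ref{lem:commutator} and $P=\{x\}$.
\end{enumerate}
A point $x'\notin P$ lies in $\Sigma(gu)$ exactly when $u(x')\in\Sigma(g)\setminus P$. So $gu$ and $g$ have equally many exceptional germs outside $P$. On $P$, all germs of $g$ are exceptional, whereas $(gu)_x=g_y\beta=\alpha$ is not. Thus $|\Sigma(gu)|<|\Sigma(g)|$. Since $gu\in\ker\Lambda$, induction gives $gu\in\Sym(\G)$, and hence $g\in\Sym(\G)$.
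\end{proof}

\begin{rmk}
The proof is constructive. It writes $g\in\ker\Lambda$ as an element of $\F(\T)$ times at most $2|\Sigma(g)|+4c$ transpositions, where $c$ is the number of commutators used in case~3. That case occurs at most once for each orbit.
\end{rmk}

\section{Surface relations and the parity differential}\label{sec:parity}

\subsection{Li's spectrum}
Every connective spectrum $E$ has a natural exact sequence
\begin{equation}\label{eq:AHSS}
H_2(E)\xrightarrow{\theta_E}H_0(E;\Z/2)\xrightarrow{j_E}\pi_1(E)\longrightarrow H_1(E)\longrightarrow0,
\end{equation}
where $\theta_E$ is the Atiyah--Hirzebruch differential $d^2_{2,0}$. Call an augmented semi-simplicial spectrum $E_\bullet\to E$ a \emph{resolution} if $|E_\bullet|\to E$ is a homology isomorphism and each $E_n$ has homology only in degree zero. A resolution gives a natural \emph{edge isomorphism} between $H_*(E)$ and the homology of the complex $H_0(E_\bullet)$. For compact open bisections $U_i$, write $U_0*\dots*U_n$ for the set of composable tuples in $U_0\times\dots\times U_n$.

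We quote the following from \cite{Li}. It holds for every ample groupoid on $X$, and the constructions are natural for open inclusions.
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item (Section~3.) Let $\mathfrak{R}$ be the pair groupoid on $\mathbb{N}$. There is a permutative category whose objects are finite lists of compact open subsets of $X$ and whose morphisms are compact open bisections of $\mathfrak{R}\times\G$. Let $\E_\G$ be its connective $K$-theory spectrum. The object $X$ has automorphism group $\F(\G)$, which gives a map $\Sigma^\infty B\F(\G)_+\to\E_\G$.
\item (Theorem~4.14, and Theorem~4.18 with its proof.) The same construction applies to the sets $U_0*\dots*U_n$, with $\G$ acting on the first coordinate. The resulting spectra form a resolution of $\E_\G$. Its faces multiply adjacent coordinates or delete the last one, and its augmentation is the range map. Its $n$th term has $H_0=C_n(\G)$, where the class of a set is the indicator of its projection to the last $n$ coordinates (of its source, if $n=0$). The edge isomorphism is Li's identification $H_*(\E_\G)\cong H_*(\G)$.
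\item (Theorem~6.12 with its proof.) Group completion identifies $\pi_1(\E_\G)$ with $\F(\mathfrak{R}\times\G)_{\ab}$ and turns~\eqref{eq:AHSS} into the \emph{stable AH sequence}
\begin{equation}\label{eq:AH}
H_2(\G)\xrightarrow{\theta_\G}H_0(\G;\Z/2)\xrightarrow{j_\G}\F(\mathfrak{R}\times\G)_{\ab}\xrightarrow{\ I\ }H_1(\G)\longrightarrow0,
\end{equation}
in which $j_\G[1_{\sg(V)}]=[t_V]$. If $\G$ is minimal and has comparison, the same sequence is exact with $\F(\G)_{\ab}$ as its third term (Corollary~6.14).
\end{enumerate}

\subsection{The parity of a lifted relation}
Let $\Pi$ be the free group on $a_1,b_1,\dots,a_m,b_m$, where $m\geq1$. Put $w=\prod_i[a_i,b_i]$ and $N=\langle w\rangle$. The pair $(B\Pi,BN)$ is a surface of genus $m$ together with its boundary circle. The boundary map $H_2(\Pi,N)\to N\cong\Z$ is an isomorphism, and we let $\zeta$ be the preimage of $w$.

A \emph{surface relation} in a group $H$ is a homomorphism $\phi:\Pi\to H$ with $\phi(w)=1$. It represents the class $[\phi]=\phi_*\zeta\in H_2(H,1)=H_2(H)$ of the corresponding closed surface. By Hopf's formula, every class in $H_2(H)$ has this form for some $m$ \cite[Section~II.5]{Brown}.

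Let $\rho:\Pi\to\F(\G)$ be a homomorphism with $\rho(w)\in\F(\T)$. By (L1) it gives a commutative square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
\Sigma^\infty BN_+&\longrightarrow&\Sigma^\infty B\Pi_+\\
\downarrow&&\downarrow\\
\E_\T&\longrightarrow&\E_\G.
\end{array}
\end{equation}

\begin{lemma}\label{lem:ev}
Up to sign, the map $H_2(\Pi,N)\to H_2(\G,\T)$ given by~\eqref{eq:square} is induced by $[l_1|l_2]\mapsto1_{\rho(l_1)*\rho(l_2)}$.
\end{lemma}
\begin{proof}
Let $\Pi$ act on the first coordinate of $\Pi^{n+1}$. With the faces of (L2), the action groupoids $\Pi\ltimes\Pi^{n+1}$ give the bar resolution of $\Sigma^\infty B\Pi_+$. Their components are contractible and indexed by $\Pi^n$. The assignment $(l_0,\dots,l_n)\mapsto\rho(l_0)*\dots*\rho(l_n)$ is equivariant and commutes with the faces and the augmentation. So it maps the bar resolutions for $N\leq\Pi$ to Li's resolutions for $\T\subseteq\G$. On $H_0$ it is $[l_1|\cdots|l_n]\mapsto1_{\rho(l_1)*\dots*\rho(l_n)}$.

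Both inclusions are injective on $H_0$ of each term, so the termwise cofibers resolve the cofibers of the rows of~\eqref{eq:square}. Naturality of the edge isomorphism now proves the claim up to an automorphism of $H_2(\Pi,N)\cong\Z$.
\end{proof}

\begin{prop}\label{prop:parity}
Let $P\subseteq X$ be finite, and let $\phi_x:\Pi\to H_x$, for $x\in P$, be surface relations. Let $\rho:\Pi\to\F(\G)$ be a homomorphism such that $\Sigma(\rho(l))\subseteq P$ and $\rho(l)_x=\phi_x(l)$ for each generator $l$ and each $x\in P$. Then $\rho(w)\in\F(\T)$ and
\[
\theta_\G\Bigl(\sum_{x\in P}[\phi_x]\Bigr)=q_2\,\varepsilon(\rho(w)).
\]
\end{prop}
\begin{proof}
The two conditions pass from the generators to all $l\in\Pi$. So $\rho(w)\in\F(\T)$, and we put $p=\varepsilon(\rho(w))$. Moreover, the pairs in $\rho(l_1)*\rho(l_2)$ outside $\T^{(2)}$ are among the pairs $(\phi_x(l_1),\phi_x(l_2))$. By Lemmas~\ref{lem:discrete} and~\ref{lem:ev}, the square~\eqref{eq:square} therefore sends $\zeta$ to $\pm c$, where $c=\sum_x[\phi_x]\in H_2(\G)\cong H_2(\G,\T)$.

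Let $E$ be the homotopy pushout of $\E_\T\leftarrow\Sigma^\infty BN_+\to\Sigma^\infty B\Pi_+$. Since $BN$ and $B\Pi$ are connected, $H_0(E;\Z/2)=H_0(\T;\Z/2)$. By (AF1) and excision,
\[
H_2(E)=H_2(E,\E_\T)=H_2(\Pi,N)=\Z\zeta.
\]
The map $E\to\E_\G$ induces $q_2$ on $H_0(-;\Z/2)$ and sends $\zeta$ to $\pm c$. Signs do not matter modulo two, so by naturality it suffices to show that $\theta_E(\zeta)=p$.

For any group $\Gamma$ we have $\pi_1(\Sigma^\infty B\Gamma_+)=\Z/2\oplus\Gamma^{\ab}$, naturally in $\Gamma$. As $w$ is a product of commutators, the kernel of the top row of~\eqref{eq:square} on $\pi_1$ is generated by $w$. By the Mayer--Vietoris sequence, the kernel of $\pi_1(\E_\T)\to\pi_1(E)$ is generated by $[\rho(w)]$. This class equals $j_\T(p)$ by (AF3) and (L3), and $j_\T$ is injective because $H_2(\T)=0$. Since $j_E$ is $j_\T$ followed by $\pi_1(\E_\T)\to\pi_1(E)$, exactness of~\eqref{eq:AHSS} gives
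\[
\{0,\theta_E(\zeta)\}=\operatorname{im}\theta_E=\ker j_E=\{0,p\}.
\]
Hence $\theta_E(\zeta)=p$.
\end{proof}

\subsection{Balancing at three points}
A \emph{balancing} of a surface relation $\phi_0:\Pi\to H$ is a pair of surface relations $\phi_+,\phi_-:\Pi\to H$ such that $[\phi_\pm]=\pm[\phi_0]$ and the three induced maps $\Pi\to H^{\ab}$ sum to zero. The balancings used in \cite{Kuang}, which come from surface homeomorphisms of degrees $1$ and $-1$, are of this kind.

\begin{lemma}\label{lem:balance}
Every surface relation has a balancing.
\end{lemma}
\begin{proof}
Write ${}^{k}l=klk^{-1}$ and $w_i=\prod_{j\leq i}[a_j,b_j]$, with $w_0=1$. Define endomorphisms of $\Pi$ by
\begin{align*}
\psi_+(a_i)&={}^{b_ia_i}(a_ib_ia_i)^{-1},&\psi_+(b_i)&={}^{b_ia_i}(a_ib_i)^{-1},\\
\psi_-(a_i)&={}^{w_{i-1}}(b_ia_i),&\psi_-(b_i)&={}^{w_{i-1}}a_i.
\end{align*}
Then $\mathrm{id}+\psi_++\psi_-=0$ on $\Pi^{\ab}$. The identities $[(aba)^{-1},(ab)^{-1}]=a^{-1}b^{-1}ab$ and $[ba,a]=[a,b]^{-1}$ give $\psi_+[a_i,b_i]=[a_i,b_i]$ and $\psi_-[a_i,b_i]=w_{i-1}w_i^{-1}$. So $\psi_\pm(w)=w^{\pm1}$, and hence $(\psi_\pm)_*\zeta=\pm\zeta$. Take $\phi_\pm=\phi_0\psi_\pm$.
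\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(ii)}]
Let $\phi_0$ represent $c$, and take any balancing $\phi_\pm$. Choose a set $P$ of three points in $\Orb$. Conjugate $\phi_0,\phi_+,\phi_-$ into the three isotropy groups by any arrows from $x_\Orb$. This changes no class in $H_*(\G^\delta)$. For each generator $l$, the three resulting germs have total class zero in $H_\Orb^{\ab}$. By Lemma~\ref{lem:realize} they have a \emph{lift}, that is, an element $\rho(l)\in\ker I$ with these germs on $P$ and with $\Sigma(\rho(l))\subseteq P$.

For any such lifts $u_i=\rho(a_i)$ and $v_i=\rho(b_i)$, Proposition~\ref{prop:parity} gives the formula, because $[\phi_0]+[\phi_+]+[\phi_-]=c$. If $\G$ is minimal, all its orbits are infinite, so the formula applies to every summand of $H_2(\G)$.
\end{proof}

\subsection{Finite relations and splitting}
It remains to prove part (iii). Its hypothesis is the following notion from \cite{Kuang}, with the local actions used there extended by the identity.

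\begin{defn}
An orbit $\Orb$ with basepoint $x$ has the \emph{lifting property for finite relations} if every homomorphism $\phi:\Gamma\to H_x$ from a finitely presented group lifts to a homomorphism $\rho:\Gamma\to\F(\G)$ with $\rho(l)_x=\phi(l)$ and $\Sigma(\rho(l))\subseteq\{x\}$ for all $l\in\Gamma$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(iii)}]
Taking $\Gamma=\langle a_i,b_i\mid w\rangle$, we can lift any surface relation in $H_\Orb$ so that $\rho(w)=1$. By Proposition~\ref{prop:parity} and part (i), $\theta_\G=0$. So in either case of the statement, (L3) gives an exact sequence
\[
0\longrightarrow M\longrightarrow Q\xrightarrow{\ I\ }H_1(\G)\longrightarrow0,
\]
where $M=H_0(\G;\Z/2)$ and $Q$ is $\F(\mathfrak{R}\times\G)_{\ab}$ or $\F(\G)_{\ab}$.

We claim that $M\cap2Q=0$. Suppose that $2\xi\in M$, so that $2I(\xi)=0$. The groups $L_\Orb$ are torsion-free, so $\iota I(\xi)$ is a finite sum of classes $[h]$ with $h\in H_\Orb$ and $h^2\in[H_\Orb,H_\Orb]$. Each such $h$ is the image of $t$ under a homomorphism from a group $\langle t,a_i,b_i\mid t^2=w\rangle$. Lifting it gives an element $\rho(t)\in\F(\G)$ of index $[h]$ whose square is a product of commutators. The sum $\xi'\in Q$ of the classes of these elements satisfies $2\xi'=0$ and $\xi-\xi'\in M$. Hence $2\xi=0$, as claimed.

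Thus $M$ embeds in the $\Z/2$-vector space $Q/2Q$. A linear retraction onto $M$, composed with $Q\to Q/2Q$, splits the sequence.
\end{proof}

\section{Remaining questions}

Theorem~\ref{thm:D}(ii) answers the question in \cite[Section~13]{Kuang} about almost finiteness without compact generation. We do not address the other questions raised there. In particular, we do not decide whether $\theta_\G$ vanishes for every minimal AF-by-discrete groupoid.

\begin{thebibliography}{99}
\bibitem{BHM} J.~Belk, J.~Hyde and F.~Matucci, \emph{Finite germ extensions}, arXiv:2407.03149.
\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.
\bibitem{CL} G.~Corti\~nas and X.~Li, \emph{Discretisation in algebraic $K$-theory of independent ample groupoids and their Steinberg algebras}, arXiv:2610.38791.
\bibitem{GPS99} T.~Giordano, I.~F.~Putnam and C.~F.~Skau, \emph{Full groups of Cantor minimal systems}, Israel J. Math. 111 (1999), 285--320.
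\bibitem{GPS04} T.~Giordano, I.~F.~Putnam and C.~F.~Skau, \emph{Affable equivalence relations and orbit structure of Cantor dynamical systems}, Ergodic Theory Dynam. Systems 24 (2004), 441--475.
\bibitem{Kuang} Z.~Kuang, \emph{On the index map for AF-by-discrete groupoids}, arXiv preprint, September 2026.
\bibitem{Li} X.~Li, \emph{Ample groupoids, topological full groups, algebraic K-theory spectra and infinite loop spaces}, Forum Math. Pi 13 (2025), e9; arXiv:2209.08087.
\bibitem{LM} X.~Li and A.~Miller, \emph{Discretisation and independent resolutions of ample groupoids}, arXiv:2606.21761.
\bibitem{Matui12} H.~Matui, \emph{Homology and topological full groups of \'etale groupoids on totally disconnected spaces}, Proc. Lond. Math. Soc. (3) 104 (2012), 27--56.
\bibitem{Matui16} H.~Matui, \emph{\'Etale groupoids arising from products of shifts of finite type}, Adv. Math. 303 (2016), 502--548.
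\bibitem{Nek19} V.~Nekrashevych, \emph{Simple groups of dynamical origin}, Ergodic Theory Dynam. Systems 39 (2019), 707--732.
\bibitem{Nek22} V.~Nekrashevych, \emph{Groups and Topological Dynamics}, Graduate Studies in Mathematics 223, Amer. Math. Soc., 2022.
\bibitem{Phillips} N.~C.~Phillips, \emph{Crossed products of the Cantor set by free minimal actions of $\mathbb{Z}^d$}, Comm. Math. Phys. 256 (2005), 1--42.
\end{thebibliography}
\end{document}
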